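\documentclass[a4paper, reqno, 12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\x}{\times}
\newcommand{\ox}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\fro}{\mathrm{fr}}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Spec}{Spec}
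\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title[The Vinberg monoid and the Gauss decomposition]{The cluster structure on the Vinberg monoid via the Gauss decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Song and Ye identified the coordinate ring of the Vinberg monoid of a simply connected semisimple group with an upper cluster algebra in which no frozen variable is inverted. We give a short proof of their theorem, for the same seeds. Two computations on the big cell replace the use of dual canonical bases and string parametrizations, and no Kac--Moody group is needed.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\BC$. Throughout, $G$ is a connected, simply connected semisimple group of rank $r$, with maximal torus $T$ and center $Z$.

\subsection{The Vinberg monoid}

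As part of his classification of reductive monoids, Vinberg \cite{Vin95} attached to $G$ an affine monoid $\Env G$ with unit group $G\x^ZT$. It is the total space of a flat family
\[
\pi:\Env G\longrightarrow \BC^r,
\]
which degenerates $G$ to the \emph{asymptotic semigroup} $\pi^{-1}(\mathbf 0)$ of \cite{Vin95a}.

\subsection{Cluster algebras}

Berenstein, Fomin and Zelevinsky \cite{BFZ05} realized the coordinate ring of the open double Bruhat cell of $G$ as an upper cluster algebra with inverted frozen variables. Leaving the frozen variables uninverted gives a smaller algebra, called \emph{partially compactified} in \cite{GHKK18}. Qin and Yakimov \cite{QY25} showed that this algebra is $\BC[G]$, as did Oya \cite{Oya25} outside type $F_4$. Song and Ye \cite{SY25} then treated $\Env G$ by adjoining $r$ more frozen variables.

\subsection{Main results}

Our purpose is to give a simpler proof of the main theorem of Song and Ye \cite[Theorem~1]{SY25}.

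\begin{thmintro}[Theorem~\ref{thm:main} \& Corollary~\ref{cor:spec}]
\label{thm:1}
The algebra $\BC[\Env G]$ is a partially compactified upper cluster algebra in which no frozen variable is invertible. The $r$ components of $\pi$ are frozen variables, and setting them to $0$ gives the asymptotic semigroup.
\end{thmintro}

We prove it in the precise form of \cite[Theorem~3.12 and Corollary~3.13]{SY25}. Thus the seeds are the ones found there, every double reduced word is allowed, and the unit group is treated together with the monoid.

\subsection{Strategy of the proof}

The proof in \cite{SY25} has two steps. First, $G\x^ZT$ is realized as a Levi subgroup of a Kac--Moody group, so that a theorem of Williams \cite{Wil13} gives a cluster structure on an open subset. Second, the valuations at the frozen variables are compared with those of the boundary divisors. This step uses Caldero's theorem \cite{Cal02} on string parameters of products of dual canonical basis elements, the cluster structures on double Bruhat cells of codimension one as in \cite{QY25}, and the mutation equivalences of \cite{SW21}.

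We replace the comparison by a change of coordinates. Write a general point of $G\x T$ as $(yhx,t)$, where $yhx\in U^-TU^+$ is the Gauss decomposition, and put $d=ht$ and $z_i=\alpha_i(t)$. The key observation is that, for an unshuffled word, \emph{the initial cluster variables other than the $z_i$ are functions of $(y,x,d)$ alone}. On the other hand, expanding $h$ over weight spaces shows that a regular function on $G\x^ZT$ extends to $\Env G$ exactly when it is polynomial in the $z_i$ in these coordinates (Lemma~\ref{lem:gauss}). This settles the new frozen variables. The old ones are handled by solving a triangular system on $U^\pm$ (Lemma~\ref{lem:triangular}). For the first step, it is enough to homogenize the usual seed of $G$.

Besides standard Lie theory, we use the theorem of \cite{BFZ05} for the open double Bruhat cell of $G$, a determinantal identity from \cite{FZ99}, and the factoriality of $\BC[G]$. The first of these is a finite type case of the theorem of Williams from which \cite{SY25} starts, and it says nothing about the boundary. No result of \cite{SY25,QY25,Oya25} is assumed.

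Several ideas have earlier sources. The seeds and the passage to unshuffled words are from \cite{SY25}. Our coordinates are those of the big cell of the wonderful compactification \cite{DP83}, lifted to $\Env G$. The triangular system is an instance of the recursion of Goodearl and Yakimov \cite{GY18}, written in Bott--Samelson coordinates (see \cite{EL16}). Homogenization of seeds is a familiar device \cite{GSV03,Gra15,Fra23}, and the concluding use of prime frozen variables is close to \cite[Theorem~C]{QY25}. We prove what we need of each.

\subsection{Future problems}

Song and Ye expect their theorem to have a quantum version. We do not address this, but it would be interesting to know whether the two lemmas of Section~\ref{sec:cell} can be quantized to give one.

\section{Preliminaries}

\subsection{Cluster algebras}

A \emph{seed} $\bfs$ in a field containing $\BC$ consists of a finite set $J=J_\uf\sqcup J_\fro$ of mutable and frozen vertices, an algebraically independent family $(A_j)_{j\in J}$ called its \emph{cluster}, and an integer matrix $(b_{jl})_{j\in J,\,l\in J_\uf}$ whose $J_\uf\x J_\uf$ part is skew-symmetrizable. Write $[a]_+=\max(a,0)$. \emph{Mutation} at $k\in J_\uf$ replaces $A_k$ by
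\[
A_k'=A_k^{-1}\Big(\prod_jA_j^{[b_{jk}]_+}+\prod_jA_j^{[-b_{jk}]_+}\Big),
\]
negates row $k$ and column $k$ of the matrix, and replaces every other entry by $b'_{jl}=b_{jl}+[b_{jk}]_+b_{kl}+b_{jk}[-b_{kl}]_+$.

For $\Sigma\subset J_\fro$ put
\[
\overline{\LP}^\Sigma(\bfs)=\BC[A_j]_{j\in J}[A_j^{-1}]_{j\notin\Sigma},\qquad
\overline{\CU}^\Sigma(\bfs)=\bigcap_{\bfs'}\overline{\LP}^\Sigma(\bfs'),
\]
where $\bfs'$ runs over the seeds obtained from $\bfs$ by sequences of mutations. These algebras are denoted $\LP,\CU$ when $\Sigma$ is empty, and $\overline{\LP},\overline{\CU}$ when $\Sigma=J_\fro$.

An algebraically independent family $(A_j)_{j\in J}$ defines valuations $\nu_j$ on the field it generates, where $\nu_j$ is the order of vanishing along $A_j=0$. The next lemma is well known, cf. \cite[Lemma~2.12]{Qin25}.

\begin{lem}
\label{lem:exchange}
Let $P$ be a sum of two coprime monomials in $(A_j)_{j\neq k}$. Replacing $A_k$ by $A_k'=P/A_k$ does not change $\nu_j$ for $j\neq k$.
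\end{lem}

\begin{proof}
It suffices to consider $f=\sum_nc_n(A_k')^n$, with the $c_n$ polynomials in the common variables. Its new valuation is $\min_n\nu_j(c_n)$. Since $f=\sum_nc_nP^nA_k^{-n}$ and $\nu_j(P)=0$, this is also its old valuation.
\end{proof}

In particular the valuations at frozen vertices are invariant under mutation, so
\begin{equation}
\label{eq:val}
\overline{\CU}^\Sigma(\bfs)=\{f\in\CU(\bfs)\mid\nu_j(f)\geq0\text{ for }j\in\Sigma\}=\CU(\bfs)\cap\overline{\LP}^\Sigma(\bfs).
\end{equation}

\subsection{Semisimple groups}

Our conventions are those of \cite{FZ99,BFZ05}. Let $B^\pm=TU^\pm$ be opposite Borel subgroups and $I=[1,r]$. Let $\alpha_i$ and $\omega_i$ $(i\in I)$ be the simple roots and fundamental weights, so that $\alpha_i=\sum_ja_{ji}\omega_j$ for the Cartan matrix $(a_{ij})$. Let $X$ be the weight lattice, $X^+$ the set of dominant weights, $Q$ the root lattice, and $Q^+$ the monoid generated by the $\alpha_i$. We write $\lambda\leq\mu$ if $\mu-\lambda\in Q^+$. For $\mu\in X$, let $e^\mu\in\BC[T]$ be the character $t\mapsto t^\mu$.

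Fix a pinning, and let $x_i(p)$, $y_i(p)$, $\bar s_i$ be the images of
\[
\begin{pmatrix}1&p\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\p&1\end{pmatrix},\qquad
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\]
under the $i$-th homomorphism $SL_2\to G$. For $w$ in the Weyl group $W$, let $\bar w$ be the product of the $\bar s_i$ along any reduced word. Let $w_0\in W$ be the longest element and $N=\ell(w_0)$.

For $\lambda\in X^+$, let $\eta_\lambda$ be a highest weight vector of the simple module $V(\lambda)$. Let $\eta_\lambda^*$ be the linear form which is $1$ on $\eta_\lambda$ and kills the other weight spaces. The \emph{generalized minors} are
\[
\Delta^{\omega_i}(g)=\eta_{\omega_i}^*(g\eta_{\omega_i}),\qquad
\Delta_{u\omega_i,v\omega_i}(g)=\Delta^{\omega_i}(\bar u^{-1}g\bar v)\quad(u,v\in W).
\]
The latter depends only on the weights $u\omega_i$ and $v\omega_i$. The \emph{big cell} $U^-TU^+\simeq U^-\x T\x U^+$ is the open set where no $\Delta^{\omega_i}$ vanishes, and on it $\Delta^{\omega_i}(yhx)=h^{\omega_i}$.

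The anti-automorphism $g\mapsto g^\top$ fixing $T$ and exchanging $x_i(p)$ with $y_i(p)$ satisfies $\Delta_{u\omega_i,v\omega_i}(g^\top)=\Delta_{v\omega_i,u\omega_i}(g)$ \cite[Proposition~2.7]{FZ99}. If $\ell(us_i)>\ell(u)$ and $\ell(vs_i)>\ell(v)$, then by \cite[Theorem~1.17]{FZ99}
\begin{equation}
\label{eq:FZ}
\Delta_{u\omega_i,v\omega_i}\Delta_{us_i\omega_i,vs_i\omega_i}
=\Delta_{us_i\omega_i,v\omega_i}\Delta_{u\omega_i,vs_i\omega_i}
+\prod_{a\neq i}\Delta_{u\omega_a,v\omega_a}^{-a_{ai}}.
\end{equation}

The ring $\BC[G]$ is factorial (\cite{Pop74}, see also \cite[Proposition~6.4.11]{FWZ20}). We recall the proof of the following standard fact.

\begin{lem}
\label{lem:prime}
The generalized minors are prime in $\BC[G]$, and the units of $\BC[G]$ are constant.
\end{lem}

\begin{proof}
Suppose $\Delta^{\omega_i}=f_1f_2$. Each $f_n$ is invertible on the big cell, so $f_n(yhx)=c_nh^{\lambda_n}$ with $c_n\in\BC^\x$ and $\lambda_1+\lambda_2=\omega_i$. As $f_n$ is a $B^+$-eigenvector for right translation, $\lambda_n$ is dominant. Hence one $\lambda_n$ is zero, and that $f_n$ is constant. The same argument applied to $1=f_1f_2$ shows that units are constant. So $\Delta^{\omega_i}$ and its translates are irreducible, hence prime.
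\end{proof}

\subsection{The open double Bruhat cell}

Let $\bfi=(i_1,\dots,i_{2N})$ be a \emph{double reduced word} for $(w_0,w_0)$, that is, a shuffle of a reduced word for $w_0$ in the alphabet $I$ with one in the alphabet $-I$. It is \emph{unshuffled} if its positive letters come first. Put $\ve_n=\sgn(i_n)$.

Let $J=[-r,-1]\sqcup[1,2N]$, and put $i_k=k$ for $k<0$. The \emph{level} of $k\in J$ is $|i_k|$. Let $k^+$ be the next vertex on the same level, or $2N+1$ if there is none. The vertex $k$ is mutable if $k>0$ and $k^+\leq2N$. For $k\in J$ and $l\in J_\uf$, put $p=\max(k,l)$, $q=\min(k^+,l^+)$ and, as in \cite[Remark~2.4]{BFZ05},
\begin{equation}
\label{eq:B}
b_{kl}=\begin{cases}
-\sgn(k-l)\,\ve_p&\text{if }p=q,\\
-\sgn(k-l)\,\ve_p\,a_{|i_k|,|i_l|}&\text{if }p<q\text{ and }\ve_p\ve_q(k-l)(k^+-l^+)>0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Let $u_{\leq k}$ be the product of the $s_{|i_n|}$ with $1\leq n\leq k$ and $i_n<0$, in increasing order of $n$. Let $v_{>k}$ be the product of the $s_{i_n}$ with $n>k$ and $i_n>0$, in decreasing order of $n$. Define
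\[
\Delta(k)=\Delta_{u_{\leq k}\omega_{|i_k|},\,v_{>k}\omega_{|i_k|}}\qquad(k\in J).
\]
Since $s_i\omega_a=\omega_a$ for $a\neq i$, we have
\begin{equation}
\label{eq:minors}
\{\Delta(k)\mid k\in J\}=\{\Delta_{u_{\leq n}\omega_a,\,v_{>n}\omega_a}\mid 0\leq n\leq2N,\ a\in I\}.
\end{equation}
For every $\bfi$, the frozen minors are $\Delta_{w_0\omega_i,\omega_i}$ and $\Delta_{\omega_i,w_0\omega_i}$ $(i\in I)$. By translating the big cell, we see that the locus where none of them vanishes is the open double Bruhat cell $G^{w_0,w_0}=B^+\bar w_0B^+\cap B^-\bar w_0B^-$.

\begin{thm}[{\cite[Theorem~2.10]{BFZ05}}]
\label{thm:BFZ}
The minors $\Delta(k)$ and the matrix \eqref{eq:B} form a seed $\bfs(\bfi)$ in $\BC(G)$, and $\CU(\bfs(\bfi))=\BC[G^{w_0,w_0}]$.
\end{thm}

\subsection{The Vinberg monoid}

We have $\BC[G]=\bigoplus_{\lambda\in X^+}\BC[G]_\lambda$, where $\BC[G]_\lambda$ consists of the functions $g\mapsto\tr(\phi g)$ with $\phi\in\End V(\lambda)$. The group $G\x^ZT$ is the quotient of $G\x T$ by the action $\zeta\cdot(g,t)=(\zeta g,\zeta^{-1}t)$ of $Z$. A weight is trivial on $Z$ exactly when it lies in $Q$, so
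\[
\BC[G\x^ZT]=\bigoplus_{\lambda\in X^+,\ \gamma\in Q}\BC[G]_\lambda\,e^{\lambda+\gamma}.
\]
The \emph{Vinberg monoid} \cite{Vin95} is the spectrum of the subalgebra
\[
\BC[\Env G]=\bigoplus_{\lambda\in X^+,\ \gamma\in Q^+}\BC[G]_\lambda\,e^{\lambda+\gamma}.
\]
Put $z_i=e^{\alpha_i}$. Inverting the $z_i$ in $\BC[\Env G]$ gives $\BC[G\x^ZT]$. The Vinberg degeneration is $\pi=(z_1,\dots,z_r)$; it is flat with reduced fibres \cite{Vin95}.

\begin{example}
For $G=SL_2$, identify $T$ with $\BC^\x$ by $\omega_1$. The map $(g,t)\mapsto tg$ identifies $G\x^ZT$ with $GL_2$ and $\Env G$ with the monoid $M_2$ of $2\x2$ matrices. The function $z_1=t^2$ is the determinant.
\end{example}

\section{Cluster structure on the Vinberg monoid}

All algebras in this section are regarded as subalgebras of $\BC(G\x T)$.

\subsection{Coordinates on the big cell}
\label{sec:cell}

Write a point of $U^-TU^+\x T$ as $(yhx,t)$ and put $d=ht$. Then $(y,x,d,t)$ identifies this open set with $U^-\x U^+\x T\x T$. Let $\BK$ be the field of rational functions of $(y,x,d)$. The functions $e^\mu=t^\mu$ $(\mu\in X)$ are linearly independent over $\BK$. Put
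\[
\CO=\BC[U^-\x U^+][d^{\pm\omega_i},z_i]_{i\in I}\ \subset\ \BK[z_1,\dots,z_r].
\]

\begin{lem}
\label{lem:gauss}
We have $\BC[\Env G]\subset\CO$ and
\[
\BC[G\x^ZT]\cap\BK[z_1,\dots,z_r]=\BC[\Env G].
\]
\end{lem}

\begin{proof}
Let $f(g)=\tr(\phi g)$ with $\phi\in\End V(\lambda)$. The element $h$ acts on $V(\lambda)$ as $\sum_{\beta\in Q^+}h^{\lambda-\beta}P_\beta$, where $P_\beta$ is the projection onto the weight space of weight $\lambda-\beta$. Hence, for $\gamma\in Q$,
\begin{equation}
\label{eq:expand}
f\,e^{\lambda+\gamma}=\sum_{\beta\in Q^+}f^{(\beta)}(y,x)\,d^{\lambda-\beta}\,e^{\gamma+\beta},
\qquad f^{(\beta)}(y,x)=\tr(\phi\,yP_\beta x).
\end{equation}
This proves $\BC[\Env G]\subset\CO$. Moreover $f^{(0)}(y,x)=\eta_\lambda^*(x\phi y\eta_\lambda)$ is a nonzero function if $f\neq0$, because the vectors $y\eta_\lambda$ span $V(\lambda)$ and the forms $\eta_\lambda^*\circ x$ span $V(\lambda)^*$.

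Now suppose that $F=\sum f_{\lambda,\gamma}e^{\lambda+\gamma}\in\BC[G\x^ZT]$, with $f_{\lambda,\gamma}\in\BC[G]_\lambda$, lies in $\BK[z_1,\dots,z_r]$. Let $\Gamma$ be the finite set of $\gamma$ for which some $f_{\lambda,\gamma}$ is nonzero. If $\gamma$ is minimal in $\Gamma$, then by \eqref{eq:expand} the coefficient of $e^\gamma$ in $F$ over $\BK$ is $\sum_\lambda f_{\lambda,\gamma}^{(0)}d^\lambda\neq0$. Thus $\gamma\in Q^+$. Every element of $\Gamma$ lies above a minimal one, so $\Gamma\subset Q^+$ and $F\in\BC[\Env G]$.
\end{proof}

Next let $(j_1,\dots,j_N)$ be a reduced word for $w_0$. Put $\tau_k=s_{j_1}\cdots s_{j_k}$, and let $m_k$ be the restriction of $\Delta_{\tau_k\omega_{j_k},\omega_{j_k}}$ to $U^-$. Call $k$ \emph{final} if the letter $j_k$ does not occur after position $k$.

\begin{lem}
\label{lem:triangular}
We have $\BC[U^-]\subset\BC[m_1,\dots,m_N][m_k^{-1}\mid k\text{ is not final}\,]$.
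\end{lem}

\begin{proof}
The maps $Y_k(p)=\bar\tau_{k-1}y_{j_k}(p)\bar\tau_{k-1}^{-1}$ parametrize the $N$ root subgroups of $U^-$. Writing $y=Y_N(p_N)\cdots Y_1(p_1)$, we get $\BC[U^-]=\BC[p_1,\dots,p_N]$. For $n>k$ the root $s_{j_{k+1}}\cdots s_{j_{n-1}}\alpha_{j_n}$ is positive, so $\bar\tau_k^{-1}Y_n(p)\bar\tau_k\in U^-$. Since the $\Delta^{\omega_i}$ are left $U^-$-invariant, $m_k$ depends only on $p_1,\dots,p_k$.

Put $j=j_k$. The form $\eta_{\omega_j}^*$ generates a two-dimensional module over the $j$-th $SL_2$, and the first row of $\bar s_j^{-1}y_j(p)$ in $SL_2$ is $(p,1)$. Therefore
\[
\Delta^{\omega_j}(\bar s_j^{-1}y_j(p)g)=p\,\Delta^{\omega_j}(g)+\Delta^{\omega_j}(\bar s_j^{-1}g).
\]
Taking $g=\bar\tau_{k-1}^{-1}y'$ with $y'=Y_{k-1}(p_{k-1})\cdots Y_1(p_1)$, we obtain
\[
m_k(y)=p_k\,\Delta_{\tau_{k-1}\omega_j,\omega_j}(y')+m_k(y').
\]
The last term is a polynomial in $p_1,\dots,p_{k-1}$. The coefficient of $p_k$ is $1$ if $j$ does not occur before position $k$. Otherwise it is $m_l(y')=m_l(y)$, where $l$ is the previous occurrence of $j$, and $l$ is not final. Solving successively for $p_1,\dots,p_N$ proves the lemma.
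\end{proof}

\subsection{Framed seeds}

Let $\bfi$ be any double reduced word for $(w_0,w_0)$, and let $I'=\{i'\mid i\in I\}$ be a copy of $I$.

\begin{definition}
The \emph{framed seed} $\wt\bfs(\bfi)$ has vertex set $J\sqcup I'$, mutable vertices $J_\uf$, and cluster
\[
A_k=\Delta(k)\,e^{\omega_{|i_k|}}\quad(k\in J),\qquad A_{i'}=z_i\quad(i\in I).
\]
Its matrix is \eqref{eq:B} with the additional rows $b_{i'l}=\frac12(\ve_{l^+}-\ve_l)\,\delta_{i,|i_l|}$.
\end{definition}

These functions lie in $\BC[\Env G]$. They are algebraically independent, because the $\Delta(k)$ are so over $\BC(T)$.

\begin{rem}
The additional rows are the values of \eqref{eq:B} at a vertex $k<0$ with $k^+=2N+1$, placed on a new level $i'$ with $a_{i'j}=-\delta_{ij}$. Hence $\wt\bfs(\bfi)$ is the seed of \cite[Section~3.2]{SY25}, and its cluster is the one computed in \cite[Lemma~3.8]{SY25}. Only the conventions differ: there the matrix is transposed, and the lifts of the $s_i$ are ours for the pinning $x_i(-p),y_i(-p)$.
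\end{rem}

\begin{lem}
\label{lem:degree}
For $l\in J_\uf$, we have $\sum_{k\in J}b_{kl}\,\omega_{|i_k|}+\sum_{i\in I}b_{i'l}\,\alpha_i=0$.
\end{lem}

\begin{proof}
Let $i=|i_l|$. As $\alpha_i=\sum_ja_{ji}\omega_j$, it suffices to show that the $b_{kl}$ with $k$ on level $j$ add up to $\frac12a_{ji}(\ve_l-\ve_{l^+})$. For $j=i$, the nonzero entries are $\ve_l$ (when $k^+=l$) and $-\ve_{l^+}$ (when $k=l^+$).

Let $j\neq i$. Put $\sigma_n=\ve_n$ for $n\in\{l,l^+\}$ and $\sigma_n=-\ve_n$ for $l<n<l^+$. Only the $k$ with $p<q$ in \eqref{eq:B} contribute. For these, $\sigma_p=-\sgn(k-l)\ve_p$ and $\sigma_q=\sgn(k^+-l^+)\ve_q$, so $b_{kl}=\frac12a_{ji}(\sigma_p-\sigma_q)$. The intervals $[p,q]=[k,k^+]\cap[l,l^+]$ subdivide $[l,l^+]$, and the sum telescopes.
\end{proof}

\begin{prop}
\label{prop:open}
We have $\CU(\wt\bfs(\bfi))=\BC[G^{w_0,w_0}\x^ZT]$.
\end{prop}

\begin{proof}
Apply the same sequence of mutations to $\bfs(\bfi)$ and $\wt\bfs(\bfi)$. This gives a seed $\bfs$ with cluster $(\xi_j)$, and a seed $\wt\bfs$ with cluster $(A_j)$ and matrix $(b_{jl})$. The rows indexed by $J$ form the matrix of $\bfs$. Put $\xi_{i'}=1$. We claim that there are $\lambda_j\in X$ with
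\[
A_j=\xi_je^{\lambda_j}\quad(j\in J\sqcup I'),\qquad\sum_jb_{jl}\lambda_j=0\quad(l\in J_\uf).
\]
For the initial seeds this is Lemma~\ref{lem:degree}. Suppose it holds, and mutate at $k$. Both exchange monomials carry the factor $e^\kappa$, where $\kappa=\sum_j[b_{jk}]_+\lambda_j$, so $A_k'=\xi_k'e^{\kappa-\lambda_k}$. The sum for $l=k$ only changes sign, and the sum for $l\neq k$ becomes
\[
\sum_{j\neq k}b'_{jl}\lambda_j-b_{kl}(\kappa-\lambda_k)=(-b_{kl}\lambda_k+b_{kl}\kappa)-b_{kl}(\kappa-\lambda_k)=0.
\]
This proves the claim.

It follows that $\LP(\bfs)\ox\BC[T]=\bigoplus_{\mu\in X}\BC[A_j^{\pm1}]_{j\in J}\,e^\mu$. The $A_j$ are $Z$-invariant, being rational functions of the initial cluster. Taking invariants therefore retains the summands with $\mu\in Q$, that is,
\[
(\LP(\bfs)\ox\BC[T])^Z=\LP(\wt\bfs).
\]
Intersecting over all sequences of mutations gives $\CU(\wt\bfs(\bfi))=(\CU(\bfs(\bfi))\ox\BC[T])^Z$, and Theorem~\ref{thm:BFZ} finishes the proof.
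\end{proof}

\subsection{Partial compactifications}

The frozen variables of $\wt\bfs(\bfi)$ do not depend on $\bfi$. We use them to identify the frozen vertices for different words.

\begin{lem}
\label{lem:shuffle}
For any set $\Sigma$ of frozen vertices, $\overline{\CU}^\Sigma(\wt\bfs(\bfi))$ is unchanged when two adjacent letters of $\bfi$ with opposite signs are interchanged.
\end{lem}

\begin{proof}
By \eqref{eq:val} and Proposition~\ref{prop:open}, it suffices to show that the valuations at frozen vertices are unchanged. Let $(i_k,i_{k+1})=(j,-i)$ with $i,j\in I$. Among the pairs $(u_{\leq n},v_{>n})$, the interchange affects only the one with $n=k$. It changes from $(u,v)$ to $(us_i,vs_j)$, and its two neighbours are $(u,vs_j)$ and $(us_i,v)$.

If $i\neq j$, then for both words each minor in \eqref{eq:minors} with $n=k$ also occurs for $n=k-1$ or $n=k+1$. So the two clusters coincide as sets.

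If $i=j$, the only change is that the mutable variable $A_k=\Delta_{u\omega_i,v\omega_i}e^{\omega_i}$ is replaced by $A_k'=\Delta_{us_i\omega_i,vs_i\omega_i}e^{\omega_i}$. Multiply \eqref{eq:FZ} by $e^{2\omega_i}=z_i\prod_{a\neq i}e^{-a_{ai}\omega_a}$. This gives $A_kA_k'=M+z_iM'$, where $M$ is a product of two other cluster variables on level $i$, and $M'$ is a monomial in cluster variables on the other levels. Now Lemma~\ref{lem:exchange} applies.
\end{proof}

We can now prove the theorem of Song and Ye.

\begin{thm}
\label{thm:main}
Let $\bfi$ be any double reduced word for $(w_0,w_0)$, and let $\Sigma=J_\fro$ be the set of frozen vertices of $\wt\bfs(\bfi)$ outside $I'$. Then, inside $\CU(\wt\bfs(\bfi))=\BC[G^{w_0,w_0}\x^ZT]$,
\[
\overline{\CU}^\Sigma(\wt\bfs(\bfi))=\BC[G\x^ZT],\qquad
\overline{\CU}(\wt\bfs(\bfi))=\BC[\Env G].
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:shuffle} we may take $\bfi=(j'_N,\dots,j'_1,-j_1,\dots,-j_N)$ unshuffled. We drop $\wt\bfs(\bfi)$ from the notation. Let $m_k$ and $m_k'$ be the functions of Lemma~\ref{lem:triangular} for the words $(j_1,\dots,j_N)$ and $(j_1',\dots,j_N')$. For each $n$, one of $u_{\leq n}$ and $v_{>n}$ is the identity. Also
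\[
\Delta_{w\omega_i,\omega_i}(yhx)=\Delta_{w\omega_i,\omega_i}(y)\,h^{\omega_i},\qquad
\Delta_{\omega_i,w\omega_i}(yhx)=\Delta_{w\omega_i,\omega_i}(x^\top)\,h^{\omega_i}.
\]
So by \eqref{eq:minors} the initial cluster consists of the $2r+2N$ functions
\[
z_i,\quad d^{\omega_i}\quad(i\in I),\qquad
m_k(y)\,d^{\omega_{j_k}},\quad m_k'(x^\top)\,d^{\omega_{j'_k}}\quad(1\leq k\leq N).
\]
The $3r$ frozen ones are the $z_i$ and those with $k$ final in the corresponding word. In particular the $d^{\omega_i}$ are mutable. This list and Lemma~\ref{lem:triangular} give
\begin{equation}
\label{eq:sandwich}
\CO\ \subset\ \overline{\LP}\ \subset\ \BK[z_1,\dots,z_r].
\end{equation}

By Proposition~\ref{prop:open}, Lemma~\ref{lem:gauss} and \eqref{eq:val}, we get $\BC[\Env G]\subset\CU\cap\overline{\LP}=\overline{\CU}$. Inverting the $z_i$ gives $\BC[G\x^ZT]\subset\overline{\CU}^\Sigma$.

Conversely, let $f\in\overline{\CU}^\Sigma=\CU\cap\overline{\LP}^\Sigma$, and view $f$ as a fraction over the factorial ring $\BC[G\x T]$. As $f\in\CU$, its denominator divides a product of frozen minors $\Delta(k)$. As $f\in\overline{\LP}^\Sigma$, it also divides a product of mutable ones. These products are coprime, since the $\Delta(k)$ are pairwise non-associate primes by Lemma~\ref{lem:prime} and their algebraic independence. So $f$ is regular on $G\x T$. It is $Z$-invariant, hence $f\in\BC[G\x^ZT]$.

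If moreover $f\in\overline{\CU}$, then $f\in\BK[z_1,\dots,z_r]$ by \eqref{eq:sandwich}, and $f\in\BC[\Env G]$ by Lemma~\ref{lem:gauss}.
\end{proof}

No frozen variable is invertible in $\overline{\CU}(\wt\bfs(\bfi))$, by \eqref{eq:val}. Since $A_{i'}=z_i$, the rest of Theorem~\ref{thm:1} is immediate.

\begin{cor}
\label{cor:spec}
Under the identification $\Env G=\Spec\overline{\CU}(\wt\bfs(\bfi))$, the map $\pi$ is given by the frozen variables $(A_{i'})_{i\in I}$. Its fibre over $(c_i)\in\BC^r$ has coordinate ring $\overline{\CU}(\wt\bfs(\bfi))/(A_{i'}-c_i)_{i\in I}$. When all $c_i$ are $0$, this is the coordinate ring of the asymptotic semigroup.
\end{cor}

\begin{example}
Let $G=SL_2$ and $\bfi=(1,-1)$. Identifying $U^\pm$ with $\BC$, the coordinates of Section~\ref{sec:cell} on $M_2$ are
\[
tg=\begin{pmatrix}d&dx\\dy&dxy+z_1/d\end{pmatrix}.
\]
The mutable variable is $A_1=d$, and the frozen ones are $A_{-1}=dx$, $A_2=dy$ and $A_{1'}=z_1$. Thus $\overline{\LP}=\CO=\BC[x,y,d^{\pm1},z_1]$. Mutation produces the remaining matrix entry $(A_{-1}A_2+z_1)/A_1$, and $\overline{\CU}=\BC[M_2]$.
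\end{example}

\end{document}
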